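\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\bt}{\tilde\beta}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\TV}{\mathcal{W}_{\mathrm{TV}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Exponential mixing with singular damping]{Exponential mixing and its failure for the Langevin equation with singular damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

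\begin{document}

\begin{abstract}
We consider the Langevin equation in dimension $d\ge2$ with a potential growing like $|x|^\lambda$ and a damping force that is repulsive of order $|v|^{-\beta}$ at zero velocity. Mian and Nguyen obtained algebraic mixing rates under a restriction linking $\lambda$ and $\beta$. We prove exponential mixing for all $\lambda\ge2$ and $\beta\ge1$, provided that the damping is radial or that the lower order part of the force is $O(|v|^{-(\beta+1)/2})$. The exponent $(\beta+1)/2$ is optimal: beyond it there may be no invariant probability measure. The method also applies to particles with Coulomb or Lennard-Jones interactions. For polynomial damping, we determine how the mixing time depends on the initial energy.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large time behavior of $N\ge1$ particles in $\R^d$ governed by
\begin{equation}\label{eq:SDE}
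\begin{aligned}
\d x_i&=v_i\,\d t,\\
\d v_i&=-v_i\,\d t-\nabla_iU(x)\,\d t-\nabla G(v_i)\,\d t+\sqrt\sigma\,\d W_i,\qquad i=1,\dots,N.
\end{aligned}
\end{equation}
Here $U$ is a confining potential, $\sigma>0$, and the $W_i$ are independent standard Brownian motions in $\R^d$. The damping $G$ either grows like $|w|^\alpha$ with $\alpha>2$, or is singular in the sense that
\begin{equation}\label{eq:sing}
\Big|\nabla G(w)+a\frac{w}{|w|^{\beta+1}}\Big|\le C\big(1+|w|^{-\bt}\big),\qquad w\in\R^d\setminus\{0\},
\end{equation}
with $a>0$, $\beta\ge1$ and $0\le\bt<\beta$. The singular class contains the Coulomb function ($\beta=d-1$, $\bt=0$) and the Lennard-Jones function ($\beta=13$, $\bt=7$).

For one particle in a potential growing like $|x|^\lambda$, Mian and Nguyen \cite[Theorem 2.8]{MN} recently proved that singular damping in dimension $d\ge2$ gives convergence to equilibrium at algebraic rates of every order. When $\beta>1$, they require that $\nabla G$ be exactly a sum of two radial powers and that $\beta(\lambda-4)<6(\lambda-1)$. This excludes, for instance, Lennard-Jones damping with $\lambda\ge7$. They leave repulsive potentials and interacting particles open.

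One would expect \eqref{eq:sing} alone to imply exponential mixing for all $\lambda$ and $\beta$. We show that this is true up to a threshold on $\bt$ and false beyond it. Informally, our results are as follows.

\begin{theorem}\label{thm:meta}
Let $\lambda\ge2$. In parts 1 and 2, let $N=1$ and let $U$ grow like $|x|^\lambda$.

1. Singular damping, $d\ge2$:

\textup{(i)} If $2\bt\le\beta+1$, or if $G$ is radial, then \eqref{eq:SDE} mixes exponentially fast. No relation between $\lambda$ and $\beta$ is needed.

\textup{(ii)} If $2\bt>\beta+1$, there are $U$ and $G$ for which \eqref{eq:SDE} has no invariant probability measure.

2. Polynomial damping: the exponential convergence is uniform in the initial condition if $\alpha<\lambda$. If $\alpha>\lambda$, the mixing time from a distant point $(x,0)$ is of order $|x|^{(\alpha-\lambda)/(\alpha-1)}$.

3. Interacting particles: for every $N$, exponential mixing holds with Lennard-Jones interactions in $d\ge2$ and with Coulomb interactions in $d\ge3$. The damping may be polynomial, or singular with any $\beta\ge1$ and $2\bt\le\beta+1$.
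\end{theorem}

The precise statements are Theorems \ref{thm:mix}, \ref{thm:sharp} and \ref{thm:poly}. In dimension one, singular damping admits no invariant probability measure \cite{MN}, so the condition $d\ge2$ is necessary.

\subsection{Literature background}
For linear damping, exponential mixing with smooth potentials goes back to \cite{MSH,Wu}. Singular potentials were treated by Herzog and Mattingly \cite{HeM} and by Lu and Mattingly \cite{LM}. Song and Xie \cite{SX} allow singular forces in the velocity under an integrability condition, which does not cover \eqref{eq:sing}.

For smooth nonlinear damping, Cao \cite{Cao} proved exponential convergence for one particle when the confinement and friction potentials behave like $|x|^\lambda$ and $|v|^\alpha$, for all $\lambda\ge1$ and $\alpha\ge2$. Thus the exponential rate for one particle with polynomial damping is essentially due to Cao, also in the range $\alpha>\lambda$ where \cite{MN} gives algebraic rates. Our contributions for polynomial damping are the dependence on the initial condition and the extension to singular interactions. For damping of the form \eqref{eq:sing}, the only earlier mixing result we know is that of \cite{MN}.

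\subsection{Methodology of the proofs}
We start from the function $\exp(\delta(H+\varepsilon\,v\cdot\xi(x)))$, where $H$ is the energy and $\xi$ is a bounded vector field. Functions of this form appear in \cite{Wu,Cao}, and our choice of $\xi$ for pair interactions is adapted from \cite{LM}. With singular damping, the Lyapunov inequality fails because of a term of size $|v_i|^{-\beta}$. Instead of correcting the function, we show that this term is negligible on average over a short time window depending on the state. We then iterate, in the spirit of the state-dependent drift criteria of \cite{MT}.

The obstruction is a saddle point. Under a large frozen force $F$, the velocity has an equilibrium at speed $\ell\approx|F|^{-1/\beta}$, where the singular force balances $F$ and the particle climbs the potential. Away from this point, we use the dissipation of $G(v)-F\cdot v$, an idea taken from \cite{MN}. Near it, the transverse directions expand at rate $\ell^{-\beta-1}$, and the noise causes escape after a logarithmic number of expansion times, as in the classical exit problem \cite{Kif,BG}. With several particles the saddle moves too quickly to be tracked. We therefore compare two independent copies of the system, for which the forcing cancels.

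On the time scale $\ell^{\beta+1}$, the noise acts like a force of size $\ell^{-(\beta+1)/2}$. This explains the threshold: a larger perturbation of the damping can turn the saddle into a trap, in which the particle climbs forever.

\subsection{Organization of the paper}
Section \ref{sec:main} contains the assumptions and results. Section \ref{sec:small} proves the estimate on small velocities, and Section \ref{sec:lyap} derives the Lyapunov bounds. The mixing theorems are proved in Section \ref{sec:mix}, and the counterexample is constructed in Section \ref{sec:counter}. Appendix \ref{sec:pair} verifies our assumptions for pair potentials.

\section{Assumptions and main results}\label{sec:main}

We write $\jap x=(1+|x|^2)^{1/2}$, and $c,C$ denote positive constants that may change from line to line. Positions lie in a connected open set $\Oc\subset(\R^d)^N$, and each velocity lies in $\D=\R^d$ or $\D=\R^d\setminus\{0\}$. The solution $Z_t=(x(t),v(t))$ takes values in $\X=\Oc\times\D^N$. We set
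\[
b(w)=-w-\nabla G(w),\qquad H(x,v)=U(x)+\tfrac12|v|^2,
\]
so that the generator is
\[
L=v\cdot\nabla_x+\sum_i\big(b(v_i)-\nabla_iU\big)\cdot\nabla_{v_i}+\frac\sigma2\Delta_v .
\]

\subsection{Potentials and damping}
Our first assumption is \cite[Assumption 2.1]{MN}.

\begin{assumption}[Polynomial confinement]\label{as:poly}
$N=1$, $\Oc=\R^d$, $U\in C^\infty(\R^d;[0,\infty))$, and for some $\lambda\ge2$,
\begin{gather*}
c|x|^\lambda-C\le U\le C\jap x^\lambda,\qquad x\cdot\nabla U\ge c|x|^\lambda-C,\\
|\nabla U|\le C\jap x^{\lambda-1},\qquad|\nabla^2U|\le C\jap x^{\lambda-2}.
\end{gather*}
\end{assumption}

The main theorem needs much less.

\begin{assumption}[General potentials]\label{as:U}
\textup{(i)} $U\in C^\infty(\Oc;[0,\infty))$. For every $r$, the set $\{U\le r\}$ is compact and $U$ is bounded on $\{|\nabla U|\le r\}$.

\textup{(ii)} There is a bounded smooth $\xi:\Oc\to(\R^d)^N$ such that, for all $x\in\Oc$ and $v\in(\R^d)^N$,
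\[
\xi(x)\cdot\nabla U(x)\ge c|\nabla U(x)|-C,\qquad v\cdot\nabla\xi(x)v\le C|v|^2 .
\]
\end{assumption}

\begin{assumption}[Damping]\label{as:G}
$G\in C^\infty(\D)$, and for some $\alpha\ge2$,
\[
w\cdot b(w)\le-c|w|^\alpha+C,\qquad|b(w)|\le C|w|^{\alpha-1},\qquad|w|\ge1 .
\]
Either $\D=\R^d$ (the \emph{regular case}), or $d\ge2$, $\D=\R^d\setminus\{0\}$ and
\[
R(w):=\nabla G(w)+a\frac{w}{|w|^{\beta+1}}\quad\text{satisfies}\quad|R(w)|\le C|w|^{-\bt}\quad\text{for }|w|\le1,
\]
with $a>0$, $\beta\ge1$ and $0\le\bt<\beta$ (the \emph{singular case}).
\end{assumption}

\begin{assumption}[Singular case only]\label{as:S}
\textup{(i)} $|\nabla^2U|\le C(1+|\nabla U|)^\kappa$ for some $0\le\kappa<\frac32+\frac1\beta$.

\textup{(ii)} As $w\to0$, at least one of the following holds:
\begin{itemize}
\item[(a)] $R=R_1+R_2$, where $R_1$ is $C^1$, $|\nabla R_1|=o(|w|^{-\beta-1})$ and $|R_2|=O(|w|^{-(\beta+1)/2})$;
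\item[(b)] $N=1$, and the component of $\nabla G(w)$ orthogonal to $w$ is $O(|w|^{-(\beta+1)/2})$.
\end{itemize}
\end{assumption}

\begin{remark}\label{rem:ex}
1. Assumption \ref{as:poly} implies Assumption \ref{as:U} with $\xi=x/\jap x$, and Assumption \ref{as:S}(i) with $\kappa=1$.

2. The polynomial damping of \cite[Assumption 2.2]{MN} belongs to the regular case. For $d\ge2$, condition \eqref{eq:sing} belongs to the singular case with $\alpha=2$.

3. Condition (a) holds with $R_1=0$ whenever $2\bt\le\beta+1$, which is automatic if $\beta=1$. It holds with $R_2=0$ for the two-term damping of \cite[Assumption 2.6]{MN}. For $N=1$, condition (b) holds for every radial $G$.

4. Repulsive pair forces of size $|x_i-x_j|^{-\gamma-1}$, $\gamma\ge0$, satisfy Assumption \ref{as:U}, and the Hessian bound holds with $\kappa=1+\frac1{\gamma+1}$; see Appendix \ref{sec:pair}. So Assumption \ref{as:S}(i) holds for every $\beta$ when $\gamma\ge1$. For the planar Coulomb interaction ($\gamma=0$), it holds when $\beta<2$.
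\end{remark}

\subsection{Ergodicity and mixing}
Let $P_t$ be the transition kernel of \eqref{eq:SDE}, and let $\TV(\nu_1,\nu_2)=\sup_B|\nu_1(B)-\nu_2(B)|$.

\begin{theorem}\label{thm:mix}
Suppose that Assumptions \ref{as:U} and \ref{as:G} hold, together with Assumption \ref{as:S} in the singular case. Then \eqref{eq:SDE} has a unique global strong solution from every $z\in\X$ and a unique invariant probability measure $\nu$. For every $\delta>0$, there are $c,C>0$ such that
\begin{equation}\label{eq:mix}
\TV\big(P_t(z,\cdot),\nu\big)\le Ce^{\delta H(z)}e^{-ct},\qquad t\ge0,\quad z\in\X.
\end{equation}
Moreover, $\int e^{\delta'H}\,\d\nu<\infty$ for some $\delta'>0$.
\end{theorem}

The prefactor in \eqref{eq:mix} stays bounded as $v_i\to0$. Since $\TV\le1$, the estimate also implies the algebraic bounds $C_n(1+H(z))^n(1+t)^{-n}$ for all $n$. The next theorem shows that the exponent in Assumption \ref{as:S}(ii) cannot be improved.

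\begin{theorem}\label{thm:sharp}
Fix $N=1$, $d\ge2$, $\lambda\ge2$, $a,\sigma>0$, $\beta\ge1$ and $0\le\bt<\beta$. Consider all pairs $(U,G)$ such that $U$ satisfies Assumption \ref{as:poly} and $G\in C^\infty(\R^d\setminus\{0\})$ satisfies \eqref{eq:sing}. The following are equivalent:
\begin{itemize}
\item[(i)] $2\bt\le\beta+1$;
\item[(ii)] the conclusions of Theorem \ref{thm:mix} hold for every such pair;
\item[(iii)] every such pair admits an invariant probability measure.
\end{itemize}
\end{theorem}

For polynomial damping, the prefactor in \eqref{eq:mix} can be sharpened.

\begin{theorem}\label{thm:poly}
Suppose that Assumption \ref{as:poly} and the regular case of Assumption \ref{as:G} hold, with $\alpha>2$.

1. If $\alpha<\lambda$, then $\sup_{z\in\X}\TV(P_t(z,\cdot),\nu)\le Ce^{-ct}$.

2. If $\alpha>\lambda$ and $p=\frac{\alpha-\lambda}{\lambda(\alpha-1)}$, then $\TV(P_t(z,\cdot),\nu)\le C\exp(H(z)^p-ct)$. Conversely, there is $c'>0$ such that $\TV(P_t((x,0),\cdot),\nu)\ge\frac12$ whenever $|x|$ is large and $t\le c'|x|^{\lambda p}$.
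\end{theorem}

In particular, when $\alpha>\lambda$, no prefactor that is polynomial in $H$ is compatible with an exponential rate. For $\alpha=\lambda$, the Lyapunov function of \cite{MN} gives the prefactor $1+H$.

\begin{remark}
We do not claim that Assumption \ref{as:S}(i) is necessary. It is automatic in the setting of \cite{MN}. It leaves open the case of pair interactions with $\gamma<1$ combined with damping so singular that $\frac1\beta\le\frac1{\gamma+1}-\frac12$.
\end{remark}

\section{Time spent at small velocities}\label{sec:small}

This section treats the singular case of Theorem \ref{thm:mix}. The coefficients are smooth on $\X$, so a unique solution exists up to an explosion time. Define
\[
S(v)=\sum_i|v_i|^{-\beta}\mathbf 1\{|v_i|\le1\},\qquad\Phi(x,v)=A+|\nabla U(x)|+|v|^\alpha,
\]
where $A$ is a large parameter. All statements below hold for $A$ large enough. Constants are independent of $A$ and of the initial condition $z$, and $o(\cdot)$ refers to the limit $A\to\infty$, uniformly in $z$.

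We abbreviate $\Phi=\Phi(z)$ and introduce the scales
\[
\mu=\tfrac14\min\Big\{\frac1\beta,\ \frac32+\frac1\beta-\kappa\Big\},\qquad\ell=\Phi^{-1/\beta},\qquad T=\Phi^\mu,\qquad\Lambda=\ell T,\qquad\tau=\frac\Lambda\Phi .
\]
Note that $\Lambda T\le\Phi^{-2\mu}=o(1)$ and $\tau\le\Lambda^2$. The time window ends at
\[
\theta_0=\tau\wedge\inf\{t\ge0:|v(t)-v(0)|\ge\Lambda T\}.
\]

\begin{lemma}\label{lem:window}
The closed ball $\mathfrak B$ with center $x(0)$ and radius $2\Phi^{1/2}\tau$ lies in $\Oc$, and on this ball
\begin{equation}\label{eq:ball}
|\nabla U-\nabla U(x(0))|\le C\Phi^{1-\mu},\qquad|\nabla^2U|\le C\Phi^\kappa .
\end{equation}
Almost surely, the solution exists on $[0,\theta_0]$, where it satisfies $x(t)\in\mathfrak B$ and $\Phi/2\le\Phi(Z_t)\le2\Phi$.
\end{lemma}

\begin{proof}
Follow a radius of $\mathfrak B$ from its center. As long as $|\nabla U|\le2\Phi$, the Hessian is at most $C\Phi^\kappa$, so $\nabla U$ varies by at most $C\Phi^{\kappa+1/2}\tau\le C\Phi^{1-\mu}$. Hence the level $2\Phi$ is never reached. The potential stays bounded along the radius, which therefore remains in a compact subset of $\Oc$. This proves \eqref{eq:ball}.

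Up to time $\theta_0$ we have $|v(t)|\le2\Phi^{1/2}$, so $x(t)\in\mathfrak B$. Also, $|v(t)|^\alpha$ varies by at most $C\Phi^{1-1/\alpha}$. This gives the bounds on $\Phi(Z_t)$. Finally, for $x\in\mathfrak B$ and small $|v_i|$,
\[
L(-\log|v_i|)=-\frac{v_i\cdot(b(v_i)-\nabla_iU)}{|v_i|^2}-\frac{\sigma(d-2)}{2|v_i|^2}\le-\frac{a}{2|v_i|^{\beta+1}}+\frac{2\Phi}{|v_i|}.
\]
The right side is bounded above, so It\^o's formula shows that $v_i$ does not reach $0$ by time $\theta_0$.
\end{proof}

The trivial scale for the integral of a force over the window is $\Phi\tau=\Lambda$. The singular force contributes much less.

\begin{proposition}\label{prop:occ}
We have $\E_z\int_0^{\theta_0}S(v(t))\,\d t=o(\Lambda)$ and $\P_z(\theta_0<\tau)=o(1)$.
\end{proposition}

\begin{proof}
The second claim follows from the first. Indeed, the drift of $v$ is at most $C(\Phi+S)$ on the window, so $\E|v(\theta_0)-v(0)|\le C(\Lambda+\sqrt\tau)\le C\Lambda$. Markov's inequality gives $\P(\theta_0<\tau)\le C/T$.

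For the first claim, fix $i$. If $|v_i(0)|>2\Lambda T$, then $|v_i|\ge\Lambda$ on the window, and this particle contributes at most $\tau\Lambda^{-\beta}=\Lambda T^{-\beta}$. We may therefore assume that $|v_i|\le3\Lambda T\le1$ on the window.

\smallskip
\emph{Step 1: rescaling.} Put $u(s)=v_i(\ell s/\Phi)/\ell$ for $s\le\hat\theta:=\Phi\theta_0/\ell\le T$. For a standard Brownian motion $\widehat W$,
\begin{equation}\label{eq:u}
\d u=\Big(g(u)+f_s-\frac{\ell u+R(\ell u)}{\Phi}\Big)\d s+\omega\,\d\widehat W,
\end{equation}
where
\[
g(u)=\frac{au}{|u|^{\beta+1}},\qquad f_s=-\frac{\nabla_iU(x(\ell s/\Phi))}\Phi,\qquad\omega=\sqrt\sigma\,\Phi^{-(1-1/\beta)/2}.
\]
Write $f=f_0$, so that $|f|\le1$. Since $\int_0^{\theta_0}|v_i|^{-\beta}\d t=\ell\int_0^{\hat\theta}|u|^{-\beta}\d s$, it suffices to prove
\begin{equation}\label{eq:goal}
\E\int_0^{\hat\theta}|u|^{-\beta}\,\d s=o(T).
\end{equation}
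Fix $0<q\le\min\{\mu,1-\bt/\beta\}$, with $q\le1-1/\beta$ if $\beta>1$. By \eqref{eq:ball} and Assumption \ref{as:G}, the drift in \eqref{eq:u} differs from $g(u)+f$ by at most $C\Phi^{-q}(1+|u|^{-\beta})$.

\smallskip
\emph{Step 2: away from the saddle.} Let
\[
\Ec(u)=\frac{a|u|^{1-\beta}}{\beta-1}-f\cdot u,
\]
with the first term replaced by $-a\log|u|$ if $\beta=1$. Put $D=|\nabla\Ec|=|g+f|$. We have
\[
\nabla\Ec=-(g+f),\qquad\Delta\Ec=a(\beta+1-d)|u|^{-\beta-1},\qquad|u|^{-\beta}\le C(1+D).
\]
It follows that $\omega^2\Delta\Ec\le C\Phi^{-q}(1+D^2)$. For $\beta>1$ this uses $\omega^2\le\sigma\Phi^{-q}$, and for $\beta=1$ it holds because $\Delta\Ec\le0$.

Choose $\varphi$ with $\varphi'(r)=(M^2+r^2)^{-(1+1/\beta)/2}$, where $M=\max\{\sigma,1\}$. This function is bounded, and $\omega^2|\varphi''|\le\varphi'\le1$. By It\^o's formula, the drift of $\varphi(\Ec(u))$ is at most
\[
\varphi'(\Ec)\Big(-\tfrac12D^2+C\Phi^{-q}(1+D^2)\Big)\le-\tfrac14\varphi'(\Ec)D^2+C\Phi^{-q}.
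\]
Localizing, and using $T\Phi^{-q}\ge1$, we obtain
\begin{equation}\label{eq:diss}
\E\int_0^{\hat\theta}\varphi'(\Ec)D^2\,\d s\le CT\Phi^{-q}.
\end{equation}
As $u\to0$, uniformly in $f$, the integrand is at least $c|u|^{-\beta-1/\beta}$ if $\beta>1$, and at least $c|u|^{-2}(\log|u|)^{-2}$ if $\beta=1$. In both cases it dominates $|u|^{-\beta}$.

Fix $\eta\in(0,1)$. From now on, constants may depend on $\eta$. The region $|u|>\eta^{-1/\beta}$ contributes at most $\eta T$ to \eqref{eq:goal}. If $|f|\le a\eta/2$, then $D\ge|g|/2$ on the complementary region, and \eqref{eq:diss} bounds its contribution by $CT\Phi^{-q}$.

Suppose next that $|f|>a\eta/2$. The only zero of $g+f$ is
\[
u_*=-(a/|f|)^{1/\beta}f/|f|,\qquad a^{1/\beta}\le|u_*|\le(2/\eta)^{1/\beta}.
\]
Let $\rho<a^{1/\beta}/4$ be a radius depending only on $\eta$, to be chosen in Step 3. Write $B_r=B(u_*,r)$ and
\[
\mathcal G=\{0<|u|\le2(2/\eta)^{1/\beta}\}\setminus B_\rho,\qquad\mathcal A=B_{2\rho}\setminus B_\rho\subset\mathcal G .
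\]
By compactness and the behavior at $0$, we have $\varphi'(\Ec)D^2\ge c|u|^{-\beta}$ on $\mathcal G$, uniformly in $f$. Thus
\begin{equation}\label{eq:away}
\E\int_0^{\hat\theta}|u|^{-\beta}\mathbf 1_{\mathcal G}(u)\,\d s+\E\int_0^{\hat\theta}\mathbf 1_{\mathcal A}(u)\,\d s\le CT\Phi^{-q}.
\end{equation}
Take $\zeta\in C_c^\infty(B_{2\rho};[0,1])$ equal to $1$ on $B_\rho$, with derivative bounds depending only on $\rho$. Set $\pi(s)=\E[\zeta(u(s))\mathbf 1\{s<\hat\theta\}]$. Since $\eta$ is arbitrary, \eqref{eq:goal} will follow from
\begin{equation}\label{eq:pi}
\int_0^T\pi(s)\,\d s=o(T).
\end{equation}

\smallskip
\emph{Step 3: an expanding quadratic form.} Let $e=u_*/|u_*|$ and $k_0=a|u_*|^{-\beta-1}$, so that $\nabla g(u_*)=k_0(I-(\beta+1)e\otimes e)$. The definitions of $\ell$, $\omega$ and $\mu$ give
\begin{equation}\label{eq:level}
\Phi^{-1}\ell^{-(\beta+1)/2}\le C\omega,\qquad\Phi^{\kappa-1}\Lambda T\tau\le\Phi^{-1/2-1/\beta}\le C\omega .
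\end{equation}

Suppose first that Assumption \ref{as:S}(ii)(a) holds. Let $Z'$ be an independent copy of the whole system, started from the same point $z$, and mark its associated quantities by primes. For $s<\hat\theta\wedge\hat\theta'$, define
\[
y=\frac{u-u'}\omega,\qquad J=2I-3e\otimes e,\qquad Q=y\cdot Jy,\qquad\chi=\zeta(u)\zeta(u').
\]
The two position vectors lie in $\mathfrak B$ and differ by at most $2\Lambda T\tau$. By \eqref{eq:ball} and \eqref{eq:level}, $|f_s-f_s'|\le C\omega$. On $B_{2\rho}$, we also have $|R_2(\ell u)|/\Phi\le C\omega$, while the Jacobian of $u\mapsto(\ell u+R_1(\ell u))/\Phi$ is $o(1)$.

The symmetric matrix $J\nabla g(u_*)$ has eigenvalues $2k_0$ and $\beta k_0$. Hence, if $\rho$ is small and $u,u'\in B_{2\rho}$, the mean value theorem yields
\[
\d y=m_s\,\d s+\d\widehat W-\d\widehat W',\qquad Jy\cdot m_s\ge\tfrac12k_0|y|^2-C|y|.
\]
The It\^o correction for $Q$ is $2\operatorname{tr}J=2(2d-3)\ge2$, and its quadratic variation has rate $8|Jy|^2$.

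Suppose instead that (b) holds. Let $\Pi=I-e\otimes e$, and for $s<\hat\theta$ define
\[
y=\frac{\Pi u}\omega,\qquad Q=|y|^2,\qquad\chi=\zeta(u).
\]
Since $N=1$, we have $|x(t)-x(0)|\le3\Lambda T\tau$, so $|f_s-f|\le C\omega$. On $B_{2\rho}$, the drift of $u$ therefore equals $(a|u|^{-\beta-1}+o(1))u+f+O(\omega)$. As $\Pi f=0$, we get $\d y=m_s\,\d s+\Pi\,\d\widehat W$ with $y\cdot m_s\ge c|y|^2-C|y|$. The It\^o correction for $Q$ is $d-1\ge1$, and its quadratic variation has rate $4|y|^2$.

In both cases, there are constants $k,K>0$ such that, on the support of $\chi$,
\begin{equation}\label{eq:Q}
\begin{gathered}
\text{drift of }Q\ \ge\ k|y|^2-K|y|+1,\qquad4|y|^2\le\frac{\d[Q]}{\d s}\le32|y|^2,\\
|Q|\le2|y|^2,\qquad|y|\le C/\omega .
\end{gathered}
\end{equation}

\smallskip
\emph{Step 4: escape from the saddle.} Let $Q_0=32K^2/k^2$. Choose a bounded, smooth, nondecreasing function $h$ with $h'=K^2$ on $[-Q_0,Q_0]$, and define $\psi$ by
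\[
\psi(0)=0,\qquad\psi'(r)=e^{h(r)}\big((32/k)^2+r^2\big)^{-1/2}.
\]
Then $\psi''/\psi'\ge h'-k/64$. By \eqref{eq:Q}, the drift of $\psi(Q)$ is at least
\[
\psi'(Q)\Big(\tfrac34k|y|^2-K|y|+1+2h'(Q)|y|^2\Big).
\]
If $|Q|\le Q_0$, we use $2K^2|y|^2-K|y|\ge-\frac18$. If $|Q|>Q_0$, we use $K|y|\le k|y|^2/4$. Either way, the bracket is at least $(1+k|y|^2)/2\ge c(1+|Q|)$. So the drift of $\psi(Q)$ is at least $c>0$ on the support of $\chi$. On this support we also have $|\psi(Q)|\le C\log\Phi$.

Now apply It\^o's formula to $\chi\psi(Q)$. The terms involving derivatives of $\chi$ vanish unless $u\in\mathcal A$ or, in case (a), $u'\in\mathcal A$. They are bounded by $C\log\Phi$: the drift in \eqref{eq:u} is bounded on $B_{2\rho}$, and the cross variation has rate at most $C\omega|y|\psi'(Q)\le C$. Taking expectations and using \eqref{eq:away}, we obtain
\[
\E\int\chi\,\d s\le C\log\Phi\,\big(1+T\Phi^{-q}\big)=o(T),
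\]
where the integral runs up to $\hat\theta\wedge\hat\theta'$ in case (a) and up to $\hat\theta$ in case (b).

In case (b), this is \eqref{eq:pi}. In case (a), independence shows that the left side equals $\int_0^T\pi(s)^2\,\d s$, and \eqref{eq:pi} follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Lyapunov functions for ergodicity}\label{sec:lyap}

We work under the hypotheses of Theorem \ref{thm:mix}, with the convention that $S=0$ in the regular case.

\begin{lemma}\label{lem:V}
For $\varepsilon>0$ small enough, the function $V=H+\varepsilon\,v\cdot\xi(x)$ satisfies
\begin{gather}
\tfrac12H-C\le V\le2H+C,\qquad|\nabla_vV|^2\le C(1+|v|^2),\notag\\
LV\le-c\big(|\nabla U|+|v|^\alpha\big)+C(1+S).\label{eq:LV}
\end{gather}
\end{lemma}

\begin{proof}
The first two bounds hold because $\xi$ is bounded. By Assumptions \ref{as:U} and \ref{as:G},
\begin{align*}
LH&=\sum_iv_i\cdot b(v_i)+\tfrac12\sigma Nd\le-c|v|^\alpha+C(1+S),\\
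L(v\cdot\xi)&=v\cdot\nabla\xi\,v+\sum_i\xi_i\cdot b(v_i)-\xi\cdot\nabla U\le-c|\nabla U|+C(1+|v|^\alpha+S).
\end{align*}
Adding $\varepsilon$ times the second line to the first gives \eqref{eq:LV}.
\end{proof}

Fix such an $\varepsilon$. The goal of this section is the following result.

\begin{proposition}\label{prop:lyap}
The solution is global, and for all small $\delta>0$,
\begin{equation}\label{eq:drift}
\E_ze^{\delta V(Z_t)/2}\le C\big(e^{-ct}e^{\delta V(z)/2}+1\big),\qquad t\ge0,\quad z\in\X .
\end{equation}
For every $r$, there is a compact subset of $\X$ that the process hits by time $1$ with probability at least $\frac14$, from any point of $\{H\le r\}$.
\end{proposition}

\subsection{Polynomial damping}

\begin{proof}[Proof of Proposition \ref{prop:lyap}, regular case]
The sets $\{H\le r\}$ are compact, which gives the last claim. For small $\delta$, Lemma \ref{lem:V} implies
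\[
Le^{\delta V/2}\le\tfrac\delta2e^{\delta V/2}\big(C-c(|\nabla U|+|v|^\alpha)\big)\le-e^{\delta V/2}+C,
\]
because $|\nabla U|+|v|^\alpha\to\infty$ as $V\to\infty$. Non-explosion and \eqref{eq:drift} follow by the usual localization.
\end{proof}

For Theorem \ref{thm:poly}, we need a corrector adapted to the two exponents.

\begin{lemma}\label{lem:poly}
Under the hypotheses of Theorem \ref{thm:poly}, let
\[
s_0=\min\Big\{\frac{\lambda-\alpha}{\alpha-1},\ \frac\lambda2-1,\ \frac{\lambda(\alpha-2)}2\Big\},\qquad V_1=H+\varepsilon_1\jap x^{s_0}x\cdot v+c_0 .
\]
For $\varepsilon_1$ small and $c_0$ large, $V_1\ge1$ is comparable to $1+H$, and
\[
|\nabla_vV_1|^2\le CV_1,\qquad LV_1\le-cV_1^{1+s_0/\lambda}+C .
\]
\end{lemma}

\begin{proof}
The comparability and the gradient bound follow from $1+s_0\le\lambda/2$. Put $Y=\jap x^{\lambda+s_0}$, noting that $s_0>-1$. The other two upper bounds on $s_0$ give $\jap x^{1+s_0}\le Y^{1/\alpha}$ and $\jap x^{s_0}\le Y^{1-2/\alpha}$. By Young's inequality,
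\begin{align*}
L\big(\jap x^{s_0}x\cdot v\big)&\le-cY+C+CY^{1-2/\alpha}|v|^2+CY^{1/\alpha}(1+|v|^{\alpha-1})\\
&\le-\tfrac c2Y+C(1+|v|^\alpha).
\end{align*}
Hence $LV_1\le-c(Y+|v|^\alpha)+C$ for small $\varepsilon_1$. Finally, $V_1^{1+s_0/\lambda}\le C(Y+|v|^\alpha)$, since $2+2s_0/\lambda\le\alpha$.
\end{proof}

\subsection{Singular damping}

\begin{proof}[Proof of Proposition \ref{prop:lyap}, singular case]
We use the notation of Section \ref{sec:small} and write $\Psi=e^{\delta V}$.

\smallskip
\emph{Step 1: one window.} By Lemmas \ref{lem:window} and \ref{lem:V}, there are constants $c_1,C_1,C_2$, independent of $A$ and $z$, such that for $t\le\theta_0$,
\[
V(Z_t)-V(z)\le Y_t:=\int_0^t\big(C_1(A+S)-c_1\Phi\big)\d s+\sqrt\sigma\int_0^t\nabla_vV\cdot\d W,\qquad\frac{\d[Y]}{\d t}\le C_2\Phi .
\]
Let $\theta=\theta_0\wedge\inf\{t:|Y_t|\ge1\}$. Proposition \ref{prop:occ} and $A\le\Phi$ give $\E|Y_\theta|\le C(\Lambda+\Lambda^{1/2})=o(1)$. Together with the bound on $\P(\theta_0<\tau)$, this shows that
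\begin{equation}\label{eq:full}
\P_z(\theta=\tau)\ge\tfrac12,\qquad\text{and hence}\qquad\Lambda\le2\Phi\,\E_z\theta .
\end{equation}
Let $\delta\le\min\{1,c_1/C_2\}$. For $t\le\theta$, the process $e^{\delta(Y_t+t)}$ takes values in $[e^{-1},e^2]$, and its drift is at most
\[
\delta e^{\delta(Y_t+t)}\big(1+C_1A+C_1S-\tfrac12c_1\Phi\big).
\]
By Proposition \ref{prop:occ} and \eqref{eq:full}, $\E\int_0^\theta S\,\d t=o(1)\,\Phi\,\E\theta$. We now fix $A$ large enough to absorb this term, and allow constants to depend on $A$ and $\delta$. This gives
\[
\E e^{\delta(Y_\theta+\theta)}\le1+\delta(C_3-c_3\Phi)\E\theta .
\]
By Assumption \ref{as:U}(i), $\Psi$ is bounded on $\{\Phi\le C_3/c_3\}$. Therefore
\[
\E_z[e^{\delta\theta}\Psi(Z_\theta)]\le\Psi(z)+\delta C_4\,\E_z\theta
\]
for some $C_4$. Since $e^{\delta\theta}\ge1+\delta\theta$, we conclude that
\begin{equation}\label{eq:step}
\E_z\big[e^{\delta\theta}(\Psi(Z_\theta)-C_4)\big]\le\Psi(z)-C_4,\qquad\sup_{t\le\theta}\Psi(Z_t)\le e\Psi(z).
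\end{equation}

\smallskip
\emph{Step 2: iteration.} Let $t_0=0$, and let $t_{n+1}-t_n\le1$ be the time $\theta$ for the process restarted from $Z_{t_n}$. Fix $t\ge0$ and put $n_*=\inf\{n:t_n>t\}$. By \eqref{eq:step} and the strong Markov property,
\[
M_n=e^{\delta t_n}\big(\Psi(Z_{t_n})-C_4\big)+C_4e^{\delta(t+1)},
\]
stopped at $n_*$, is a supermartingale. It dominates $e^{\delta t_n}\Psi(Z_{t_n})\ge0$, because $t_n\le t+1$ for $n\le n_*$. By the maximal inequality, $\Xi=\sup_{n\le n_*}e^{\delta t_n}\Psi(Z_{t_n})$ satisfies $\P(\Xi>r)\le M_0/r$. In particular,
\begin{equation}\label{eq:Xi}
\E\,\Xi^{1/2}\le2M_0^{1/2}\le C\big(\Psi(z)^{1/2}+e^{\delta t/2}\big).
\end{equation}

On the event $\{n_*=\infty,\ \Xi<\infty\}$, the values $\Phi(Z_{t_n})$ are bounded, so the lengths $\tau(Z_{t_n})$ are bounded below. By \eqref{eq:full} and the conditional Borel--Cantelli lemma, almost surely infinitely many windows have full length. This is incompatible with $t_n\le t$ for all $n$. Hence $n_*<\infty$ almost surely, and the solution is global.

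Applying the second bound in \eqref{eq:step} to the window containing $t$ gives $\Psi(Z_t)\le e^{1-\delta(t-1)}\Xi$. Estimate \eqref{eq:drift} now follows from \eqref{eq:Xi}.

\smallskip
\emph{Step 3: reaching a compact set.} We may assume that $A$ was chosen so that $\E\int_0^\theta S\,\d t\le\Lambda$. By \eqref{eq:full} and Markov's inequality, with probability at least $\frac14$ we have $\theta=\tau$ and $\int_0^\tau S\,\d t\le4\Phi\tau$. On this event, there is a time $t\le\tau\le1$ with $S(v(t))\le4\Phi(z)$ and $V(Z_t)\le V(z)+1$. For $z\in\{H\le r\}$, these inequalities confine $Z_t$ to a fixed compact subset of $\X$.
\end{proof}

\section{Ergodicity and mixing}\label{sec:mix}

We use Harris' theorem in the following form \cite{HaM}. Let $P$ be a Markov kernel and let $\mathcal V\ge0$ satisfy $P\mathcal V\le\frac12\mathcal V+K$. Suppose that $P(z,\cdot)\ge c\,\mathfrak m$ on $\{\mathcal V\le r\}$, for some $r>4K$, some $c>0$ and some probability measure $\mathfrak m$. Then $P$ has a unique invariant probability measure $\nu$, the function $\mathcal V$ is $\nu$-integrable, and $\TV(P^n(z,\cdot),\nu)\le Ce^{-c'n}(1+\mathcal V(z))$.

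The minorization comes from a standard argument, cf.\ \cite{MSH,HeM}.

\begin{lemma}\label{lem:minor}
Suppose that $U$ and $G$ are smooth, that the solution is global, and that $d\ge2$ if $\D\ne\R^d$.

\textup{(i)} $P_t(z,B)>0$ for all $t>0$, $z\in\X$ and nonempty open $B\subset\X$.

\textup{(ii)} Suppose that, from every point of a set $\mathcal C\subset\X$, the process hits a fixed compact set $\mathcal K\subset\X$ by time $t_1$ with probability at least $\frac14$. Then for each $t\ge t_1+1$, there are $c>0$ and a probability measure $\mathfrak m$ with $P_t(z,\cdot)\ge c\,\mathfrak m$ for all $z\in\mathcal C$.
\end{lemma}

\begin{proof}
(i) Since $\Oc$ is open and connected, there is a smooth path $\phi:[0,t]\to\Oc$ with $(\phi,\phi')(0)=z$ and $(\phi,\phi')(t)\in B$. In the singular case, replace $\phi(s)$ by $\phi(s)+s^2w$, where $w\in(\R^d)^N$ is small. The $i$th velocity then vanishes at some time only if $w_i$ lies on the curve $s\mapsto-\phi_i'(s)/(2s)$. This curve is Lebesgue-null because $d\ge2$, so we can keep the whole path in $\X$. The path solves the control system associated with \eqref{eq:SDE}, since the noise acts on every velocity. The support theorem \cite{SV}, applied after cutting off the coefficients away from the path, gives (i).

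(ii) The velocity derivatives and their brackets with the drift span the tangent space at every point. By H\"ormander's theorem in the form of \cite{IK}, $P_t$ has a jointly continuous density. So the density at time $\frac12$ is bounded below on a product of balls $B_0\times B_1$. For $s\in[1,t]$, it follows that
\[
P_s(z,\cdot)\ge c\,P_{s-1/2}(z,B_0)\,\mathrm{Leb}|_{B_1}.
\]
The function $(s,z)\mapsto P_{s-1/2}(z,B_0)$ is positive and lower semicontinuous, hence bounded below on $[1,t]\times\mathcal K$. The strong Markov property at the hitting time of $\mathcal K$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
It suffices to consider small $\delta$. Global existence is part of Proposition \ref{prop:lyap}. Let $\mathcal V=e^{\delta V/2}$. By \eqref{eq:drift}, there is $t_*\ge2$ with $P_{t_*}\mathcal V\le\frac12\mathcal V+K$. Proposition \ref{prop:lyap} and Lemma \ref{lem:minor}(ii) give the minorization on each sublevel set of $\mathcal V$. So Harris' theorem applies to $P_{t_*}$.

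Its invariant measure $\nu$ is unique, and $\nu P_s$ is also invariant for $P_{t_*}$. Hence $\nu P_s=\nu$ for every $s$. The distance to $\nu$ is nonincreasing in time, and $ce^{\delta H/4}\le\mathcal V\le Ce^{\delta H}$. This proves \eqref{eq:mix} and the integrability statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
1. Here $p_0=s_0/\lambda>0$. By Lemma \ref{lem:poly} and concavity,
\[
L(-V_1^{-p_0})\le p_0V_1^{-p_0-1}LV_1\le-c
\]
outside a compact set. Since $V_1^{-p_0}$ is bounded, the expected hitting time of this set is bounded uniformly in $z$. Lemma \ref{lem:minor}(ii) therefore applies with $\mathcal C=\X$. Harris' theorem with $\mathcal V=0$ gives the claim.

2. Here $s_0=-\lambda p$ and $0<p<\frac12$. For $\mathcal V=\exp(\delta V_1^p)$, Lemma \ref{lem:poly} yields
\[
L\mathcal V\le\delta pV_1^{p-1}\mathcal V\big(-cV_1^{1-p}+C+C\delta V_1^p\big)\le-c'\mathcal V+C'.
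\]
For small $\delta$, we have $\mathcal V\le C\exp(H^p)$. The upper bound follows from Harris' theorem as before.

For the lower bound, start from $(x,0)$ with $|x|\ge1$. Let $\theta$ be the first time at which $|x(t)-x|=|x|/2$, and put $F=|x|^{(\lambda-1)/(\alpha-1)}$. Before time $\theta$, Young's inequality gives
\[
L\big(\tfrac12|v|^2\big)\le-c|v|^\alpha+C|v||x|^{\lambda-1}+C\le-\tfrac c2|v|^\alpha+CF^\alpha .
\]
Hence $\E\int_0^{t\wedge\theta}|v|^\alpha\,\d s\le CtF^\alpha$, and H\"older's inequality gives $\E\int_0^{t\wedge\theta}|v|\,\d s\le CtF$. It follows that
\[
\P(\theta\le t)\le CtF/|x|=Ct|x|^{-\lambda p}.
\]
For $t\le c'|x|^{\lambda p}$ with $c'$ small, the position therefore has norm at least $|x|/2$ with probability at least $\frac34$. The same event has $\nu$-measure at most $\frac14$ when $|x|$ is large.
\end{proof}

\section{Non-existence of invariant measures}\label{sec:counter}

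\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Theorem \ref{thm:mix} and Remark \ref{rem:ex} show that (i) implies (ii), and (ii) clearly implies (iii). It remains to construct a counterexample when
\[
m:=\frac{\beta+1}2<\bt<\beta .
\]
Note that this forces $\beta>m>1$.

\smallskip
\emph{Step 1: the coefficients.} Write $x=(x_1,y)$ and $v=(v_1,w)$ with $y,w\in\R^{d-1}$. The potential $U(x)=\jap{x_1}^\lambda+\jap y^\lambda$ satisfies Assumption \ref{as:poly}.

Take $\Theta\in C_c^\infty(\R^{d-1})$ with $\Theta(w)=|w|^2/2$ for $|w|\le2^{m+1}$. Take $\chi\in C^\infty(\R)$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
\[
G(v)=\frac{a|v|^{1-\beta}}{\beta-1}+G_1(v),\qquad
G_1(v)=\begin{cases}\chi(v_1)\,v_1^{m-\bt}\,\Theta(w/v_1^m),&v_1>0,\\0,&v_1\le0 .\end{cases}
\]
The function $G_1$ is supported in a cusp $\{0\le v_1\le2,\ |w|\le Cv_1^m\}$, so it is smooth away from the origin. On this cusp, $|v|$ is comparable to $v_1$, and
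\[
|\nabla G_1|\le C\big(v_1^{-\bt}+v_1^{m-1-\bt}\big)\le C|v|^{-\bt}.
\]
Thus \eqref{eq:sing} holds. By \cite[Theorem 2.5]{MN}, Assumption \ref{as:poly} and \eqref{eq:sing} guarantee a global solution when $d\ge2$.

\smallskip
\emph{Step 2: the trap.} For $x_1\ge1$, define $\ell=\ell(x_1)$ by $a\ell^{-\beta}=\partial_1U$. Then $\ell$ is comparable to $x_1^{-(\lambda-1)/\beta}$, and $|\ell'|\le C\ell$. Introduce the coordinates
\[
\zeta_1=\frac{v_1}\ell-1,\qquad\zeta_2=\frac w{\ell^m}.
\]
For a large number $X$, start the process in the open set
\[
\mathcal U=\big\{X<x_1<X+1,\ |y|<1,\ |\zeta_1|<\tfrac18,\ |\zeta_2|<\tfrac14\big\}.
\]
Let $\theta$ be the first time at which $|\zeta_1|=\frac12$ or $|\zeta_2|=1$. The constants below do not depend on $X$.

Before time $\theta$, we have $\dot x_1\ge\ell/2$, and so
\[
|\d y/\d x_1|\le2\ell^{m-1}\le Cx_1^{-(m-1)/\beta}.
\]
Since $1-(m-1)/\beta=m/\beta$, this gives $|y|\le Cx_1^{m/\beta}$ and hence $|\nabla_yU|\le C\ell^{-m}$. We also have $G_1=\frac12v_1^{-m-\bt}|w|^2$ and $|v|=v_1(1+O(\ell^{\beta-1}))$ in this region.

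Put $q=\min\{\beta-\bt,\ \bt-m\}\in(0,\beta-1)$. Using $\beta+1=2m$, It\^o's formula gives
\begin{align*}
\d\zeta_1&=a\ell^{-\beta-1}\big[(1+\zeta_1)^{-\beta}-1+O(\ell^q)\big]\d t+\sqrt\sigma\,\ell^{-1}\,\d W',\\
\d\zeta_2&=\ell^{-m-\bt}\big[-(1+\zeta_1)^{-m-\bt}\zeta_2+O(\ell^q)\big]\d t+\sqrt\sigma\,\ell^{-m}\,\d W'',
\end{align*}
where $W=(W',W'')$. Let $\Gamma_1=\ell^{-\beta-1}$ and $\Gamma_2=\ell^{-m-\bt}$, both of which are at most $\ell^{-2\beta}$. For $j=1,2$, the scalar product of $\zeta_j$ with its drift is at most $\Gamma_j(-c|\zeta_j|^2+C\ell^q)$, and the squared noise coefficient is at most $C\Gamma_j\ell^q$. So for every integer $n\ge1$, the drift of $|\zeta_j|^{2n}$ is at most
\[
2n\Gamma_j|\zeta_j|^{2n-2}\big(-c|\zeta_j|^2+C_n\ell^q\big)\le C_n'\ell^{qn-2\beta}.
\]
Fix $n$ with $qn\ge4\beta+1$. Since $\dot x_1\ge\ell/2$ and $\ell^{2\beta}\le Cx_1^{-2}$,
\[
\int_0^\theta\ell^{qn-2\beta}\,\d t\le C\int_X^\infty\ell^{2\beta}\,\d x_1\le\frac CX .
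\]
The quantity $|2\zeta_1|^{2n}+|\zeta_2|^{2n}$ is at most $\frac18$ at time $0$ and at least $1$ at time $\theta$. Optional stopping gives $\P(\theta<\infty)\le\frac18+C/X\le\frac12$ for large $X$. On $\{\theta=\infty\}$, the inequality $\dot x_1\ge\ell(x_1)/2$ forces $x_1(t)\to\infty$. We have shown that
\begin{equation}\label{eq:escape}
\P_z\big(x_1(t)\to\infty\big)\ge\tfrac12,\qquad z\in\mathcal U .
\end{equation}

\smallskip
\emph{Step 3: conclusion.} Suppose that $\nu$ is an invariant probability measure. Lemma \ref{lem:minor}(i) gives $\nu(\mathcal U)>0$. By stationarity, \eqref{eq:escape} and Fatou's lemma,
\[
\nu(x_1>r)=\liminf_{t\to\infty}\P_\nu(x_1(t)>r)\ge\tfrac12\nu(\mathcal U)
\]
for every $r$. Letting $r\to\infty$ gives a contradiction.
\end{proof}

\appendix
\section{Pair potentials}\label{sec:pair}

\begin{lemma}
Let $d\ge2$, and let $U_0$ satisfy Assumption \ref{as:poly}. Let $K\in C^\infty(\R^d\setminus\{0\})$, and suppose that for some $\gamma\ge0$ and $c_0>0$,
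\[
\nabla K(y)=-c_0\frac y{|y|^{\gamma+2}}+o(|y|^{-\gamma-1})\quad\text{as }y\to0,\qquad|\nabla^2K(y)|\le C(1+|y|^{-\gamma-2}),
\]
and that $\nabla K$ is bounded on $\{|y|\ge1\}$. Then, up to an additive constant,
\[
U(x)=\sum_iU_0(x_i)+\sum_{i<j}K(x_i-x_j),\qquad\Oc=\{x:x_i\ne x_j\text{ for }i\ne j\},
\]
satisfies Assumption \ref{as:U}. Moreover, $|\nabla^2U|\le C(1+|\nabla U|)^\kappa$ with $\kappa=1+\frac1{\gamma+1}$.
\end{lemma}

\begin{proof}
The set $\Oc$ is connected because $d\ge2$. We have $K(y)\to\infty$ as $y\to0$ and $K(y)\ge-C\jap y$. So $U$ is bounded below and has compact sublevel sets.

Following \cite{LM}, put $n_{ij}=(x_i-x_j)/|x_i-x_j|$ and $n_i=\sum_{k\ne i}n_{ik}$. For small $\vartheta>0$, let
\[
\xi_i=\frac{x_i}{\jap{x_i}}-\vartheta n_i .
\]
The field $\xi$ is bounded. It is the gradient of $\sum_i\jap{x_i}-\vartheta\sum_{i<j}|x_i-x_j|$, so $v\cdot\nabla\xi\,v\le|v|^2$.

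For $k\ne i,j$, convexity of $|\cdot-x_k|$ gives $(n_{ik}-n_{jk})\cdot n_{ij}\ge0$. Hence $(n_i-n_j)\cdot n_{ij}\ge2$. As $|x_i-x_j|\to0$, it follows that
\[
(\xi_i-\xi_j)\cdot\nabla K(x_i-x_j)\ge(2\vartheta c_0-o(1))|x_i-x_j|^{-\gamma-1}.
\]
The left side is bounded when $|x_i-x_j|$ is bounded away from $0$. For small $\vartheta$, we also have $\xi_i\cdot\nabla U_0(x_i)\ge c|x_i|^{\lambda-1}-C$. Writing
\[
\Sigma=1+\sum_i|x_i|^{\lambda-1}+\sum_{i<j}|x_i-x_j|^{-\gamma-1}
\]
and summing these bounds, we obtain
\[
c\Sigma-C\le\xi\cdot\nabla U\le C|\nabla U|\le C\Sigma .
\]
This proves the remaining parts of Assumption \ref{as:U}. The Hessian bound follows from $|\nabla^2U|\le C\Sigma^\kappa$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} N.~Berglund and B.~Gentz. Beyond the Fokker--Planck equation: pathwise control of noisy bistable systems. arXiv:cond-mat/0110180.
\bibitem{Cao} C.~Cao. The kinetic Fokker--Planck equation with general force. arXiv:1905.05994.
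\bibitem{HaM} M.~Hairer and J.~C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, 109--117. Birkh\"auser, 2011.
\bibitem{HeM} D.~P. Herzog and J.~C. Mattingly. Ergodicity and Lyapunov functions for Langevin dynamics with singular potentials. \emph{Comm. Pure Appl. Math.} 72 (2019), 2231--2255.
\bibitem{IK} K.~Ichihara and H.~Kunita. A classification of the second order degenerate elliptic operators and its probabilistic characterization. \emph{Z. Wahrsch. Verw. Gebiete} 30 (1974), 235--254.
\bibitem{Kif} Y.~Kifer. The exit problem for small random perturbations of dynamical systems with a hyperbolic fixed point. \emph{Israel J. Math.} 40 (1981), 74--96.
\bibitem{LM} Y.~Lu and J.~C. Mattingly. Geometric ergodicity of Langevin dynamics with Coulomb interactions. \emph{Nonlinearity} 33 (2020), 675--699.
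\bibitem{MSH} J.~C. Mattingly, A.~M. Stuart and D.~J. Higham. Ergodicity for SDEs and approximations: locally Lipschitz vector fields and degenerate noise. \emph{Stochastic Process. Appl.} 101 (2002), 185--232.
\bibitem{MT} S.~P. Meyn and R.~L. Tweedie. State-dependent criteria for convergence of Markov chains. \emph{Ann. Appl. Probab.} 4 (1994), 149--168.
\bibitem{MN} B.~Mian and H.~D. Nguyen. Lyapunov functions for the Langevin equation with dissipative damping. arXiv:2611.01187.
\bibitem{SX} R.~Song and L.~Xie. Well-posedness and long time behavior of singular Langevin stochastic differential equations. \emph{Stochastic Process. Appl.} 130 (2020), 1879--1896.
\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan. On the support of diffusion processes with applications to the strong maximum principle. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol.~III, 333--359, 1972.
\bibitem{Wu} L.~Wu. Large and moderate deviations and exponential convergence for stochastic damping Hamiltonian systems. \emph{Stochastic Process. Appl.} 91 (2001), 205--238.
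\end{thebibliography}

\end{document}
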